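\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Self-similar density fluctuations in an interacting Bose gas expanding from a planar trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the long-time power spectrum of density fluctuations in a Bose gas released from a planar trap, keeping the atom-atom interactions throughout the expansion. The calculation uses three-dimensional Bogoliubov theory at any ratio of the chemical potential to the axial confinement energy, and assumes neither adiabaticity nor a rigid axial profile. We prove that the spectrum becomes self-similar, with an error bound uniform in the spatial frequency. The cloud separates into layers of fixed axial velocity. Each layer responds with a Coulomb wave function, whose strength is set by a reflection coefficient of the trapped profile. This gives the positions and heights of the spectral peaks and corrects the adiabatic rule for the peak shift. It also shows how the decay exponent of the phase coherence can be recovered from an interacting expansion.
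\end{abstract}

\maketitle

\section{Introduction}

Thermal phonons deprive a two-dimensional (2D) Bose superfluid of long-range order. Its coherence falls off as $g_1(r)\sim r^{-\eta}$, where $\eta=1/(n_s\lambda^2)$ is fixed by the superfluid density $n_s$ and the thermal wavelength $\lambda$. This exponent is the central quantity of the Berezinskii-Kosterlitz-Thouless theory~\cite{BKT}.

One way to measure it is to release the gas and let its phase fluctuations turn into density ripples~\cite{Dettmer}. For a ballistic expansion, Imambekov \textit{et al.}~\cite{Imambekov} showed that the ripple spectrum becomes self-similar. Singh and Mathey~\cite{Singh} developed this theory further, and Sunami \textit{et al.}~\cite{Sunami} used it to measure $\eta$.

The expansion is not ballistic, however, because the density of a planar cloud decays only as $1/t$. Mazets~\cite{Mazets} simulated a 2D gas with a rigid Gaussian axial profile and found that interactions shift the spectral peaks. Seo, Choi, and Shin~\cite{Seo} observed the shift and described it by assuming that each phonon turns adiabatically into a free particle. Their model gives no peak heights, and they left open the spectral shape, its self-similarity, and the determination of $\eta$. For elongated clouds, where the density decays as $1/t^2$, interactions have been included by matched asymptotics in the Thomas-Fermi regime~\cite{Hellweg} and numerically~\cite{Tozzo,Shah}.

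In this paper, we solve the long-time problem for a planar gas to all orders in the mean-field interaction and to leading order in the fluctuations. We obtain the whole spectrum in closed form, from the quasi-2D to the axial Thomas-Fermi regime, for both column and slice imaging. Axially excited thermal atoms and quantum noise are included in the error bound.

Section~II defines the model. Section~III states the result and derives the peak positions and the spectral shape from it. The proof is given in Sec.~IV, and Sec.~V is a summary.

\section{Model}

We set $\hbar=m=\omega_z=k_B=1$, where $\omega_z$ is the axial trap frequency. The gas is uniform in the plane, with areal density $n_0$, temperature $T>0$, and three-dimensional coupling $g>0$. We write its mean field as $\varphi/\sqrt g$. In the trap $\varphi=\varphi_0(z)>0$, where
\begin{equation}
L_0\varphi_0=0,\quad L_0=-\tfrac12\partial_z^2+\tfrac12z^2+\varphi_0^2-\mu ,
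\end{equation}
and $\int\varphi_0^2\,dz=gn_0$. The interaction part of the chemical potential is $\mu_0=\mu-1/2$. After the release at $t=0$,
\begin{equation}
i\varphi_t=-\tfrac12\varphi_{zz}+|\varphi|^2\varphi .\label{nls}
\end{equation}
The profile $\varphi_0$ is a Schwartz function, and $\varphi$ remains one at each time.

We expand the fluctuating part of the field in real, normalized standing waves in the plane. The coefficient $u(z,t)$ of a wave with spatial frequency $q$ obeys
\begin{equation}
iu_t=\big(-\tfrac12\partial_z^2+\epsilon+|\varphi|^2\big)u+2\varphi\,\mathrm{Re}(\bar\varphi u),\label{bog}
\end{equation}
where $\epsilon=q^2/2$. Initially $u=u_1+iu_2$, with $[u_1(z),u_2(z')]=\frac i2\delta(z-z')$, is in the thermal state of the Hamiltonian
\begin{equation}
\int(u_1L_+u_1+u_2L_-u_2)\,dz ,\label{ham}
\end{equation}
where $L_-=L_0+\epsilon$ and $L_+=L_-+2\varphi_0^2$. The use of Bogoliubov theory for quasicondensates is discussed in Ref.~\cite{Mora}. At this order $n_s=n_0$, so $\eta=T/2\pi n_0$.

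An image counts atoms with a bounded weight $\chi(z/t)\ge0$. Column imaging has $\chi=1$, and a narrow $\chi$ selects a slice. The power spectrum of the relative density fluctuations is $P(q,t)=4g\langle\ell_t^2\rangle$, where
\begin{equation}
\ell_t=\frac{\int\chi\,\mathrm{Re}(\bar\varphi u)\,dz}{\int\chi\,|\varphi|^2\,dz}.\label{ell}
\end{equation}
We regard $\ell_t$ as a real-linear functional of $u(z,0)$.

It is convenient to use the axial velocity $v=z/t$ and write
\begin{equation}
(\varphi,u)=t^{-1/2}e^{iz^2/2t}\,\big(A(v,t),\,w(v,t)\big).
\end{equation}
This preserves the $L^2$ norm $\|\cdot\|$. With a dot denoting $t\partial_t$ and $H=-\partial_v^2/2t$, Eqs.~(\ref{nls}) and (\ref{bog}) become
\begin{align}
i\dot A&=HA+|A|^2A,\label{Aeq}\\
i\dot w&=(H+\epsilon t)w+|A|^2w+2A\,\mathrm{Re}(\bar Aw).\label{weq}
\end{align}

The long-time form of $A$ was found by Zakharov and Manakov~\cite{ZM}. We use Theorem~1.10 of Deift and Zhou~\cite{DZ}, which holds for data of any size with $\varphi_0,\varphi_0',z\varphi_0\in L^2$. In our variables it states that, for any $0<\kappa<1/4$ and uniformly in $v$,
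\begin{equation}
A(v,t)=a(v)e^{-i\nu(v)\ln t}+O(t^{-\kappa}),\label{DZ}
\end{equation}
where
\begin{equation}
|a(v)|^2=\nu(v)=-\frac1{2\pi}\ln\big(1-|r(v)|^2\big).\label{nu}
\end{equation}
Here $r$ is the reflection coefficient of the Zakharov-Shabat system $\xi_1'=\frac{iv}2\xi_1+\varphi_0\xi_2$, $\xi_2'=\varphi_0\xi_1-\frac{iv}2\xi_2$. It is a Schwartz function with $\sup|r|<1$~\cite{DZ}, so $\nu$ is also a Schwartz function.

In physical units, $\nu$ is the limit of $g\,n_{\rm 3D}(vt,t)\,t/\hbar$, and it can be read from a side image of the cloud. For $\mu_0\ll1$ the Gaussian profile gives $\nu\simeq\sqrt2\,\mu_0e^{-v^2}$.

\section{Result}

\subsection{Scaling form of the spectrum}

The scaling variable is $\rho=\epsilon t=\hbar q^2t/2m$. Let $f_\nu(\rho)$ be the solution of
\begin{equation}
f''+\Big(1+\frac{2\nu}{\rho}\Big)f=0,\quad f(0)=0,\quad f'(0)=1.\label{coul}
\end{equation}
This is the regular $s$-wave Coulomb function with Sommerfeld parameter $-\nu$, normalized to unit initial slope~\cite{DLMF}. It is entire in $\nu$ and $\rho$, with $f_\nu=\sum_{k\ge1}c_k\rho^k$ and
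\begin{equation}
k(k+1)c_{k+1}=-2\nu c_k-c_{k-1},\quad c_0=0,\ c_1=1.\label{series}
\end{equation}
Assuming $\int\chi\nu\,dv>0$, we average it over the imaged atoms:
\begin{equation}
F(\rho)=\langle f_\nu(\rho)\rangle_\chi=\frac{\int\chi(v)\,\nu(v)f_{\nu(v)}(\rho)\,dv}{\int\chi(v)\,\nu(v)\,dv}.\label{F}
\end{equation}

\textbf{Theorem.} \textit{Fix $g$, $n_0$, $T$, and $\chi$. For every $\delta>0$ there are constants $C$ and $t_0$ such that, for all $t\ge t_0$ and all $q>0$,}
\begin{equation}
\Big|P(q,t)-4\pi\eta\,t\,\frac{F(\rho)^2}{\rho}\Big|\le Ct^\delta .\label{main}
\end{equation}

Thus $mP/\hbar t$ converges uniformly to $4\pi\eta F^2/\rho$, with an error $O[(\omega_zt)^{-1+\delta}]$. Without interactions $F=\sin\rho$, which is the ballistic result to first order in $\eta$.

The mechanism can be seen in Eq.~(\ref{weq}). The operator $H$, which couples different velocities, carries a factor $1/t$, whereas the interaction terms do not decay. If $H$ is dropped, each layer is a 2D gas with interaction energy $\nu(v)/t$, and its phonons obey Eq.~(\ref{coul}). This energy scales in the same way as the kinetic energy $\rho/t$. Interactions therefore never become negligible, but they are compatible with self-similarity. Section~IV justifies dropping $H$.

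\subsection{Spectral peak positions}

We first consider a thin layer, obtained by narrowing $\chi$ after the long-time limit. Its spectrum is proportional to $y^2$, where $y=f_\nu/\sqrt\rho$ satisfies
\begin{equation}
(\rho y')'=-p\,y/\rho,\quad p=\rho^2+2\nu\rho-\tfrac14 .\label{yeq}
\end{equation}
Both $y$ and $\rho y'$ are positive near the origin and increase until $p$ changes sign. After that, every critical point of $y$ is a strict maximum of $y^2$. Hence there is exactly one peak $\rho_n$ between successive zeros of $f_\nu$.

Define the angle $\vartheta$ by $\tan\vartheta=f_\nu/f_\nu'$ and $\vartheta(0)=0$. It obeys $\vartheta'=1+(2\nu/\rho)\sin^2\vartheta$ and therefore increases strictly with $\nu$. The $n$th peak is the single point at which $\vartheta-\arctan2\rho$ rises through $(n-1)\pi$. So every $\rho_n$ decreases strictly with $\nu$.

For large $\rho$, the standard expansion of the Coulomb function~\cite{DLMF} gives
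\begin{align}
f_\nu&=\sqrt{\frac{1-e^{-2\pi\nu}}{2\pi\nu}}\Big(1-\frac\nu{2\rho}\Big)\sin\Theta+O(\rho^{-2}),\label{asym}\\
\Theta&=\rho+\nu\ln2\rho-\arg\Gamma(1+i\nu)+\frac{\nu^2}{2\rho},\nonumber
\end{align}
and this expansion may be differentiated. The peak condition $2\rho f_\nu'=f_\nu$ then becomes
\begin{multline}
\rho_n+\nu\ln2\rho_n-\arg\Gamma(1+i\nu)+\frac{1+\nu^2}{2\rho_n}\\
=\big(n-\tfrac12\big)\pi+O(n^{-2}).\label{peaks}
\end{multline}
The branch of the argument and the integer $n$ are fixed by continuity from $\nu=0$.

We can now test the adiabatic rule of Ref.~\cite{Seo}. At long times it reads $\Phi(\rho_n)=(n-\frac12)\pi$, with $\nu=\mu_0$ and
\begin{align*}
\Phi(\rho)&=\int_0^\rho\sqrt{1+2\nu/s}\,ds\\
&=\rho+\nu\ln(2\rho/\nu)+\nu+O(1/\rho).
\end{align*}
At the true peaks, Eq.~(\ref{peaks}) gives instead $\Phi(\rho_n)-(n-\frac12)\pi\to\Delta(\nu)$ as $n\to\infty$, where
\begin{equation}
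\Delta(\nu)=\nu-\nu\ln\nu+\arg\Gamma(1+i\nu).
\end{equation}
The integral representation of $\Gamma'/\Gamma$ yields
\[
\Delta'(\nu)=\int_0^\infty\Big(\frac1s-\frac1{e^s-1}\Big)\cos\nu s\,ds .
\]
This is positive because the bracket is convex and decreases to zero. By Stirling's formula, $\Delta$ rises from $0$ to $\pi/4$. The adiabatic rule thus captures the logarithm, but its constant is wrong for every $\nu>0$. The reason is that the trapped phonon frequency at fixed $\rho$ is of order $t^{-1/2}$, so the mode is frozen during the early expansion. For low $n$, the $1/\rho_n$ term in Eq.~(\ref{peaks}) partly hides the offset.

For a general window, Taylor's formula gives $F=f_{\bar\nu}+O(\mathrm{Var}\,\nu)$ at fixed $\rho$, where $\bar\nu=\langle\nu\rangle_\chi$. For column imaging at small $\mu_0$,
\begin{equation}
\bar\nu\simeq\mu_0,\quad \mathrm{Var}\,\nu\simeq(2/\sqrt3-1)\mu_0^2 .
\end{equation}
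As an illustration, take a single layer with $\nu=0.35$, the mean value of $\mu_0/\hbar\omega_z$ in Ref.~\cite{Seo}. Using Eq.~(\ref{series}) for the first peak and Eq.~(\ref{peaks}) for the next two, we find
\[
\hbar q_n^2t/2\pi m=\rho_n/\pi\approx0.23,\ 1.17,\ 2.13 .
\]
The fit $0.9(n-0.7)$ of Ref.~\cite{Mazets}, which was found in Ref.~\cite{Seo} to describe the data, gives $0.27$, $1.17$, and $2.07$.

\subsection{Spectral shape}

In a thin layer the peak heights decrease strictly with $n$. This follows from the Sonine-P\'olya argument. By Eq.~(\ref{yeq}), the function $y^2+(\rho y')^2/p$ has derivative $-(\rho y')^2p'/p^2$, and it equals $y^2$ at the peaks.

Equation~(\ref{asym}) shows that the high peaks are lower than the ballistic ones by the factor
\begin{equation}
\frac{1-e^{-2\pi\nu}}{2\pi\nu}=1-\pi\nu+O(\nu^2).
\end{equation}
At $\nu=0.35$ this factor is $0.40$, and the first maximum of $f_\nu^2/\rho$ drops from $0.72$ to $0.35$. Reading these heights with the ballistic formula would underestimate $\eta$ by a factor of two or more.

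In a column image the layers interfere. Equation~(\ref{asym}) gives
\begin{equation}
F=\mathrm{Im}\Big[e^{i\rho}\Big\langle\frac{e^{-\pi\nu/2}\,e^{i\nu\ln2\rho}}{\Gamma(1+i\nu)}\Big\rangle_\chi\Big]+O(1/\rho).
\end{equation}
Since $\varphi_0$ decays faster than any exponential, $\nu(v)$ is real analytic. It is not constant, so its values have a probability density. By the Riemann-Lebesgue lemma, the oscillation of $F$ dies out as $\ln\rho\to\infty$.

A rigid axial profile misses this dephasing, because it replaces the distribution of $\nu$ by one value. No choice of that value reproduces $F$, since
\[
F=\rho-\bar\nu\rho^2+\tfrac16\big(2\langle\nu^2\rangle_\chi-1\big)\rho^3+\dots
\]
agrees with a single $f_\nu$ only if $\mathrm{Var}\,\nu=0$.

The difference is largest for $\mu\gg1$. In the Thomas-Fermi approximation, the scaling solution~\cite{Castin} gives $\nu=\nu_0(1-v^2/v_0^2)$ with $\nu_0=\mu/\sqrt2$. For $\nu_0\to\infty$ at fixed $x^2=8\nu_0\rho$, Eq.~(\ref{series}) reduces to $f_\nu/\rho=\sum_k(-2\nu\rho)^k/[k!(k+1)!]$. The column moments are $\langle\nu^k\rangle_\chi=6(4\nu_0)^k[(k+1)!]^2/(2k+3)!$. Summing the series gives
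\begin{equation}
F/\rho\to3(\sin x-x\cos x)/x^3 .
\end{equation}
The column spectrum is then proportional to the spherical Bessel function $j_1(x)^2$, whose peaks fall as $x^{-2}$. The central layer gives $J_1(x)^2$, whose peaks fall as $x^{-1}$.

Finally, we turn to the decay exponent. At any fixed $\rho$ with $F(\rho)\neq0$, the theorem gives
\begin{equation}
\eta=\frac{q^2P(q,t)}{8\pi F(\rho)^2}+O(t^{-1+\delta}).\label{eta}
\end{equation}
The function $F$ follows from Eq.~(\ref{nu}) or from a side image, with no free parameter. For a thin layer even this input is unnecessary. The position of the first peak determines $\nu$ uniquely, and its height then determines $\eta$.

The limiting spectrum alone also suffices for a general window. Its slope at $\rho=0$ is $4\pi\eta$, whatever the interaction. Its higher Taylor coefficients give all the moments of $\nu$, because $c_{k+1}$ is a polynomial in $\nu$ of degree exactly $k$.

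Two limitations should be kept in mind. First, the theory is of leading order in $\eta$ and omits the $\eta$ dependence of the shape that is known for ballistic expansion~\cite{Imambekov,Singh}. The parameters of Ref.~\cite{Seo} correspond to $\eta\approx0.01$.

Second, we have not evaluated the constant in Eq.~(\ref{main}). As a rough estimate, which is not part of the theorem, an initial density fluctuation imprints a phase of about $\nu\ln(1/\epsilon)\,\delta n/n_0$. This changes $P$ by a fraction of about $2\nu\epsilon\ln^2(1/\epsilon)$, or $20\%$ at the first peak for $\omega_zt=40$. Visible deviations from self-similarity are therefore plausible at the times of Ref.~\cite{Seo}. We do not explain the ratio of second to first peak height above unity that was reported there before $18$~ms.

\section{Error estimate}

We now prove the theorem. Constants $C$ are independent of $q$ and $t$. Since $\delta>0$ is arbitrary, we absorb logarithms and fixed multiples of $\delta$ into $t^\delta$. We use the real inner product $(h_1,h_2)=\mathrm{Re}\int\bar h_1h_2$.

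\subsection{Initial fluctuations}

Diagonalizing Eq.~(\ref{ham}) gives the covariance of $u_2$ as
\[
\Sigma_2=\tfrac14L_-^{-1/2}\,\Omega\coth(\Omega/2T)\,L_-^{-1/2},
\]
where $\Omega^2=L_-^{1/2}L_+L_-^{1/2}$. The covariance $\Sigma_1$ of $u_1$ follows by exchanging $L_+$ and $L_-$. The symmetrized cross covariance vanishes.

Put $b=\max\varphi_0^2$ and $c=\max(1,b/2T)$. Then $\Omega^2\le L_-^2+2bL_-$. We also have $1\le x\coth x\le\sqrt{1+x^2}$, and the square root is operator monotone. Hence
\[
2T\le\Omega\coth(\Omega/2T)\le\sqrt{4T^2+\Omega^2}\le2T+cL_- ,
\]
which gives $0\le\Sigma_2-\frac T2L_-^{-1}\le c/4$. In the same way, $L_+^{1/2}L_-L_+^{1/2}\le L_+^2$ gives $\Sigma_1\le\frac T2L_+^{-1}+\frac14$.

The operator $L_0$ has a discrete spectrum, and its ground state is the positive function $\varphi_0$. So $L_+^{-1}$ is bounded uniformly in $\epsilon$, and so is $L_-^{-1}$ on the complement of $\varphi_0$. The covariance is therefore $T/2\epsilon$ times the projector on $i\varphi_0$, plus a uniformly bounded operator. Using $\|\varphi_0\|^2=gn_0$, we obtain
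\begin{equation}
\Big|P-\frac{4\pi\eta}{\epsilon}\,\ell_t[i\varphi_0]^2\Big|\le C\|\ell_t\|^2,\label{cov}
\end{equation}
where $\|\ell_t\|$ is the norm of the functional on $L^2$. It remains to bound this norm and to compute $\ell_t[i\varphi_0]$.

\subsection{Growth of perturbations}

Let $M=\sup_{t\ge1}\|A\|_\infty$, which is finite by Eq.~(\ref{DZ}). Gronwall's inequality would allow $\|w\|$ to grow as a power of $t$ that increases with $M$. We need a better bound.

\textbf{Lemma.} \textit{For every $\delta>0$ there is a constant $C$ such that all solutions of Eq.~(\ref{weq}), for all $\epsilon\ge0$, satisfy}
\begin{equation}
\|w(t)\|\le C(t/s)^\delta\|w(s)\|,\quad t\ge s\ge1.\label{stab}
\end{equation}

The proof uses a modified energy. Related estimates were obtained for a constant background by Banica and Vega~\cite{BV}, and for the final-state problem by Kawamoto and Mizutani~\cite{KM}.

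\textit{Proof.} By density we may assume that $w$ is smooth. Fix $\sigma>0$ and $J>1$, and consider an interval $s\le t\le Js$. Below, $o(1)$ refers to $s\to\infty$ and is uniform in $t$ and $\epsilon$.

We first smooth the background. Let $B_0$ be the convolution of $A(\cdot,s)$ with a nonnegative mollifier of width $s^{-1/4}$, and set
\[
B=B_0\exp\big[-i|B_0|^2\ln(t/s)\big].
\]
Then $|B|\le M$ and $i\dot B=|B|^2B$. Its derivatives obey $\|B_v\|_\infty=O(s^{1/4})$ and $\|B_{vv}\|_\infty=O(s^{1/2})$.

The function $a$ in Eq.~(\ref{DZ}) is a uniform limit of continuous functions and vanishes at infinity, so it is uniformly continuous. Also, $\nu\ln s$ changes by $o(1)$ over a distance $s^{-1/4}$. Equation~(\ref{DZ}) therefore gives $\|A-B\|_\infty=o(1)$. We may replace $A$ by $B$ in Eq.~(\ref{weq}) at the cost of a source of norm $o(1)\|w\|$.

Next, define
\begin{gather*}
K=H+\epsilon t,\quad\Lambda=2M^2+\sigma,\\
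G=(K+\Lambda)^{-1},\quad D=(2t)^{-1/2}\partial_vG .
\end{gather*}
Both $G$ and $D$ are real Fourier multipliers, bounded uniformly in $t$ and $\epsilon$. We have the operator identity $[H,B]=-(2\partial_vB_v-B_{vv})/2t$, in which $\partial_v$ acts on everything to its right. Since $\|G\partial_v\|\le Ct^{1/2}$, it follows that $\|G[H,B]\|=o(1)$. The same holds with $\bar B$ or $|B|^2$ in place of $B$ and, by taking adjoints, with $G$ on the right. The identities
\begin{align*}
[G,B]&=-G[H,B]G,\\
[D,B]&=(2t)^{-1/2}B_vG-D[H,B]G
\end{align*}
then show that $G$ and $D$ commute with $B$, $\bar B$, and $|B|^2$ up to $o(1)$.

Write $\bar Bw=R+iI$ with $R$ and $I$ real, and introduce the energy
\begin{equation}
Q=\|w\|^2-2M^2(w,Gw)+2(R,GR).
\end{equation}
Since $0\le G\le1/\Lambda$,
\begin{equation}
\frac\sigma\Lambda\|w\|^2+2\|G^{1/2}R\|^2\le Q\le2\|w\|^2 .\label{Qb}
\end{equation}

The equations for $B$ and $w$ give $\dot R=\mathrm{Im}(\bar BKw)$, up to a term of norm $o(1)\|w\|$. Hence $G\dot R=GKI$ to the same accuracy. Omitting terms $o(1)\|w\|^2$, we find
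\begin{align*}
t\partial_t\|w\|^2&=-4(R,I),\\
t\partial_t(w,Gw)&=(w,\dot Gw)-4(R,GI),\\
t\partial_t(R,GR)&=(R,\dot GR)+2(R,GKI).
\end{align*}
Now insert $GK=1-\Lambda G$ and $\dot G=D^\dagger D-\epsilon tG^2$. The terms $(R,I)$ cancel, and
\begin{align}
\dot Q={}&-4\sigma(R,GI)\nonumber\\
&+2\|DR\|^2-2M^2\|Dw\|^2\nonumber\\
&+2\epsilon t\big(M^2\|Gw\|^2-\|GR\|^2\big)+o(1)Q .
\end{align}

We bound the three lines in turn. By Eq.~(\ref{Qb}), the first is at most
\[
4\sigma M\Lambda^{-1/2}\|w\|\,\|G^{1/2}R\|\le M\sqrt{2\sigma}\,Q .
\]
The second is at most $o(1)Q$, because
\[
\|DR\|\le\|D\bar Bw\|\le M\|Dw\|+o(1)\|w\| .
\]
Apart from $o(1)Q$, the third is at most $(2M^2\Lambda/\sigma)\,\epsilon t(\epsilon t+\Lambda)^{-2}Q$. The integral of this coefficient against $dt/t$ does not exceed $2M^2/\sigma$, whatever $\epsilon$ is.

Integrating and using Eq.~(\ref{Qb}) again, we obtain
\[
\|w(t)\|\le C_\sigma(t/s)^{M\sqrt\sigma}\|w(s)\|
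\]
for $s\ge s_0(\sigma,J)$ and $s\le t\le Js$. The constant $C_\sigma=(2\Lambda/\sigma)^{1/2}e^{M^2/\sigma}$ does not depend on $J$. Choose $\sigma$ so that $M\sqrt\sigma=\delta/2$, and then $J$ so that $C_\sigma\le J^{\delta/2}$. Each full interval now contributes a factor of at most $J^\delta$, and iteration proves Eq.~(\ref{stab}) for $s\ge s_0$.

On the remaining bounded range of times, Gronwall's inequality suffices. It is uniform in $\epsilon$ because the term containing $\epsilon$ conserves the norm. $\square$

The same elementary bound applies to Eq.~(\ref{bog}) for $0\le t\le1$. The denominator of Eq.~(\ref{ell}) tends to $\int\chi\nu\,dv>0$, as shown next. Hence, for large $t$,
\begin{equation}
\|\ell_t\|\le Ct^\delta .\label{ellb}
\end{equation}

\subsection{Decoupling of the layers}

Differentiating Eq.~(\ref{Aeq}) shows that $A_v$ solves Eq.~(\ref{weq}) with $\epsilon=0$. The lemma gives $\|A_v\|\le Ct^\delta$. The second derivative $A_{vv}$ solves the same equation with a source bounded by $6M|A_v|^2$, and
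\[
\|A_v^2\|\le\|A_v\|^{3/2}\|A_{vv}\|^{1/2}.
\]
By Duhamel's formula, $X(t)=\sup_{1\le s\le t}\|A_{vv}(s)\|$ satisfies $X\le Ct^\delta(1+X^{1/2})$. Thus $\|A_{vv}\|\le Ct^\delta$ as well.

Equation~(\ref{Aeq}) also gives $\partial_t|A|^2=-t^{-2}\,\mathrm{Im}(\bar AA_{vv})$. Integrating from $t$ to infinity and using Eq.~(\ref{DZ}), we find
\begin{equation}
\big\||A|^2-\nu\big\|_{L^1}+\big\||A|^2-\nu\big\|_{L^2}\le Ct^{-1+\delta}.\label{rate}
\end{equation}

We also need bounds on $Y=f_\nu+if_\nu'$. For every solution of the differential equation in Eq.~(\ref{coul}), the quantity $f'^2+(1+2\nu/\rho)f^2$ is nonincreasing. For $f_\nu$ it starts at $1$, so $|f_\nu'|\le1$ and $|f_\nu|\le\min(1,\rho)$. Moreover, for $0\le\nu\le\max\nu(v)$ and all $\rho\ge0$,
\begin{equation}
|Y-i|+|\partial_\nu Y|+|\partial_\nu^2Y|\le C\rho .\label{Yb}
\end{equation}
For $\rho\le1$ this follows from analyticity and $Y(0)=i$. For $\rho\ge1$ the nonincreasing quantity bounds the forward propagator, and variation of constants gives $\partial_\nu^kY=O(1+\ln^k\rho)$.

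Now let $u(z,0)=i\varphi_0$, and compare the corresponding $w$ with
\[
W(v,t)=A(v,t)\,Y\big(\epsilon t;\nu(v)\big).
\]
Equation~(\ref{coul}) is equivalent to $i\dot Y=\epsilon tY+2\nu f_\nu$. Together with Eq.~(\ref{Aeq}), this shows that $W$ solves Eq.~(\ref{weq}) with the additional source
\[
E=\frac{2A_vY_v+AY_{vv}}{2t}+2\big(\nu-|A|^2\big)Af_\nu .
\]
The derivatives of $\nu(v)$ are bounded, so Eqs.~(\ref{rate}) and (\ref{Yb}) give $\|E\|\le C\rho\,t^{-1+\delta}=C\epsilon t^\delta$.

The function $i\varphi$ solves Eq.~(\ref{bog}) exactly at $\epsilon=0$. Hence $u-i\varphi$ is driven by a source of norm $\epsilon\|\varphi_0\|$, and $\|w-iA\|\le C\epsilon$ at $t=1$. By Eq.~(\ref{Yb}), also $\|W-iA\|\le C\epsilon$ at $t=1$. The lemma and Duhamel's formula yield
\[
\|w-W\|\le C\epsilon t^\delta+C\int_1^t\Big(\frac ts\Big)^\delta\epsilon s^\delta\,\frac{ds}s .
\]
After absorbing the logarithm, $\|w-W\|\le C\epsilon t^\delta$.

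Since $\mathrm{Re}(\bar AW)=|A|^2f_\nu$, Eq.~(\ref{ell}) becomes
\[
\ell_t[i\varphi_0]=\frac{\int\chi|A|^2f_\nu\,dv}{\int\chi|A|^2\,dv}+O(\epsilon t^\delta).
\]
By Eq.~(\ref{rate}) and $|f_\nu|\le\epsilon t$, replacing $|A|^2$ by $\nu$ makes an error of the same order. Thus $\ell_t[i\varphi_0]=F+O(\epsilon t^\delta)$. Combining this with $|F|\le1$ and Eq.~(\ref{ellb}) gives $\ell_t[i\varphi_0]^2=F^2+O(\epsilon t^\delta)$. Substitution in Eq.~(\ref{cov}), with $1/\epsilon=t/\rho$, proves Eq.~(\ref{main}). $\square$

\section{Summary}

We have shown, within three-dimensional Bogoliubov theory, that the ripple spectrum of a gas released from a planar trap becomes self-similar at any mean-field interaction strength. Its amplitude is an average of Coulomb wave functions over the axial layers of the cloud. The result replaces the adiabatic peak rule by a controlled one and supplies the peak heights. It also reveals a dephasing between layers that models with a rigid profile cannot describe.

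Equation~(\ref{eta}) determines the decay exponent without suppressing the interactions during the flight. The finite-time corrections, and a theory that is nonperturbative in $\eta$ as well as in the interaction, remain open.

\end{document}
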